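\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title[$F$-splitting and polarized endomorphisms]{On global $F$-splitting of varieties admitting polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\At}{At}
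\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\begin{abstract}
We show that a general reduction modulo $p$ of a projective variety of klt type admitting a non-trivial polarized, or int-amplified, endomorphism is globally $F$-split if and only if an associated abelian variety has ordinary reduction. We deduce that the rationally connected ones are of dense globally $F$-split type in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Apart from their reductions to positive characteristic, all varieties are defined over $\C$. Broustet and Gongyo proposed the following conjecture, and proved it for surfaces and for Mori dream spaces:

\begin{conj}[{\cite[Conjecture 1.2]{bg}}]\label{bg conj}
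A normal projective variety with a non-trivial polarized endomorphism is of Calabi--Yau type.
\end{conj}

Yoshikawa \cite{y3} recently proved it in all dimensions for varieties which are $\Q$-Gorenstein or of klt type. The basic polarized endomorphism in positive characteristic is the Frobenius morphism, and by Schwede and Smith \cite{ss} a splitting of Frobenius produces a log Calabi--Yau boundary. The subject of this article is the following arithmetic version of Conjecture \ref{bg conj}:

\begin{conj}[Yoshikawa \cite{y1}]\label{y conj}
A normal projective variety with an int-amplified endomorphism is of dense globally $F$-split type.
\end{conj}

This is known for surfaces \cite{y1}. It also holds for smooth rationally connected varieties, since these are of Fano type by \cite{y2}. For Fano varieties in a fixed characteristic, see \cite{kt}. Knowing that a variety is of Calabi--Yau type does not settle the question. Indeed, whether Calabi--Yau manifolds are of dense globally $F$-split type is a well-known open problem.

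Let $X$ be a projective variety of klt type with an int-amplified endomorphism. We write $A(X)$ for the Albanese variety of a quasi-\'etale cover of $X$ of maximal irregularity. It exists and is unique up to isogeny (Lemma \ref{AX}). Our main result says that $A(X)$ is the only obstruction to splitting Frobenius.

\begin{thm}[Theorem \ref{klt case}]\label{main}
Let $X$ be a projective variety of klt type admitting an int-amplified endomorphism. Then a general reduction $X_s$ is globally $F$-split if and only if $A(X)_s$ is ordinary.
\end{thm}

No congruence condition on the characteristic appears. A singular rationally connected $X$ can have $A(X)\neq0$, and then it is not of Fano type. However, only very special abelian varieties occur in this way, and we obtain an unconditional result.

\begin{thm}[Theorem \ref{rc case}]\label{main rc}
Conjecture \ref{y conj} holds for every variety of klt type whose maximal rationally connected fibration has base of dimension at most two. In particular, among varieties of klt type, it holds for rationally connected varieties of any dimension and for uniruled threefolds.
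\end{thm}

What is left of the klt case is exactly the conjecture, usually attributed to Serre, on ordinary primes of abelian varieties.

\begin{cor}\label{serre}
For every $n$, the following are equivalent.
\begin{enumerate}[(i)]
\item Conjecture \ref{y conj} holds for varieties of klt type of dimension at most $n$.
\item Every abelian variety of dimension at most $n$ over a number field has infinitely many primes of ordinary reduction.
\end{enumerate}
\end{cor}

We do not prove Conjecture \ref{y conj} in full: we say nothing new about (ii), and apart from Remark \ref{images} we do not treat varieties which are not of klt type.

As in \cite{gost} and \cite{bg}, we pass to an anticanonical model. Together with the structure theorem of \cite{y2}, this gives a Fano fibration over an abelian variety. The difficulty is that splittings of the base and of the fibres need not give a splitting of the total space, even when it is of Calabi--Yau type (Remark \ref{example}). In Section \ref{fano fib} we use the trace map of the endomorphism, a tool we take from Kawakami and Totaro \cite{kt}, to show that the fibration is a fibre bundle, that its Harder--Narasimhan filtration degenerates it to a bundle with torus structure group, and that the torus invariant splittings of the fibre lift. Earlier structure results of this kind are due to Amerik \cite{am} for projective bundles and to Moraga, Y\'a\~nez and Yeong \cite{myy} for endomorphisms of log Calabi--Yau pairs. We prove Theorem \ref{main} in Section \ref{klt sec}. Theorem \ref{main rc} is proved in Section \ref{rc sec}, by means of the Reid--Tai criterion as used by Koll\'ar and Larsen \cite{kl}.

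\section{Preliminaries}

Here we fix the terminology and state the results that we quote.

\begin{defi}
A surjective endomorphism $f$ of a normal projective variety $X$ is \emph{int-amplified} if $f^*H-H$ is ample for some ample Cartier divisor $H$. Non-trivial polarized endomorphisms are int-amplified. A subset $Z$ is \emph{totally invariant} if $f^{-1}(Z)=Z$.
\end{defi}

\begin{defi}
A normal variety $X$, projective over $B$, is of \emph{Fano type over $B$} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample over $B$. It is of \emph{klt type} if it is of Fano type over itself. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one.
\end{defi}

\begin{defi}[cf.\ \cite{ss}]
A normal projective variety $Y$ over a perfect field of characteristic $p$ is \emph{globally $F$-split} if $\cO_Y\to \mathrm{Fr}^e_*\cO_Y$ splits for some, equivalently every, $e\geq1$.

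Given finitely many complex varieties, morphisms and sheaves, we choose models over a finitely generated subring $\Lambda\subset\C$. A \emph{reduction} $X_s$ is the geometric fibre at a closed point $s\in\Spec\Lambda$. A property holds for \emph{general} $s$ if it holds at all closed points of a dense open subset. We say that $X$ is of \emph{dense globally $F$-split type} if $X_s$ is globally $F$-split for a Zariski dense set of $s$.
\end{defi}

Put $q=p^e$. By duality, a section $u$ of $\cO_Y((1-q)K_Y)$ is a map $\mathrm{Fr}^e_*\cO_Y\to\cO_Y$. We denote its value at $1$ by $\tr_Y(u)$. The map $\tr_Y$ is $q^{-1}$-linear, commutes with \'etale pull-back, and is multiplicative on products of varieties. A projective $Y$ is globally $F$-split if and only if $\tr_Y(u)\neq0$ for some global section $u$. The next lemma is standard; see \cite{ss}, and \cite{ms} for (3).

\begin{lem}\label{permanence}
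Let $Y$ and $Y'$ be normal projective varieties in characteristic $p$.
\begin{enumerate}
\item If $Y$ is globally $F$-split and $Y\dashrightarrow Y'$ is a birational contraction or an algebraic fibre space, then $Y'$ is globally $F$-split.
\item The same holds for a finite surjective morphism of degree prime to $p$. If it is quasi-\'etale, the converse also holds.
\item An abelian variety is globally $F$-split if and only if it is ordinary.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Theorem 1.1 and Section 3]{meng}}]\label{basic}
Let $f\colon X\to X$ be int-amplified.
\begin{enumerate}
\item All eigenvalues of $f^*$ on $N^1(X)_{\mathbb R}$ have modulus greater than one. In particular, for $H$ ample and any $c$, the divisor $f^{k*}H-cH$ is ample for $k\gg0$.
\item If $Z\subsetneq X$ is irreducible, closed and $f(Z)=Z$, then $\deg(f|_Z)<\deg f$.
\item Being int-amplified descends along equivariant surjective morphisms, and is invariant under equivariant generically finite dominant rational maps.
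\end{enumerate}
\end{lem}

If $Z$ is closed and $f^{-1}(Z)\subset Z$, then the chain $f^{-k}(Z)$ stabilizes. Hence $f^{-1}(Z)=Z$, and each component of $Z$ is totally invariant under an iterate of $f$. When $f$ is \'etale, (2) then forces $Z=\emptyset$ or $Z=X$.

\begin{thm}[{\cite[Theorems 1.3 and 1.5]{y2}}]\label{yoshikawa}
Let $X$ be a $\Q$-factorial klt projective variety with an int-amplified endomorphism $f$. There is a quasi-\'etale cover $\widetilde X\to X$ whose Albanese morphism $\widetilde X\to A$ is an algebraic fibre space, such that $\widetilde X$ is of Fano type over $A$. An iterate of $f$ lifts to $\widetilde X$ and descends to $A$.
\end{thm}

\begin{thm}[\cite{kt}]\label{bott}
If a normal projective variety $X$ admits an int-amplified endomorphism, then $H^i(X,\Omega_X^{[j]}(D))=0$ for all $i>0$, $j\geq0$ and all ample Weil divisors $D$. In particular, if $-K_X$ is ample, the tangent sheaf satisfies $H^1(X,\cT_X)=0$.
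\end{thm}

\begin{lem}\label{models}
Let $\pi\colon X\to B$ be an algebraic fibre space of normal projective varieties with $X$ of Fano type over $B$. Let $f$ and $g$ be surjective endomorphisms with $\pi\circ f=g\circ\pi$. For a $\Q$-Weil divisor $D$ which is big over $B$, an iterate of $f$ induces an endomorphism of
$$X_D=\operatorname{Proj}_B\bigoplus_{m\geq0}\pi_*\cO_X(\lfloor mD\rfloor).$$
\end{lem}

\begin{proof}
Apply \cite{bchm} to a small $\Q$-factorialization of $X$. The space $V=\Cl(X)_\Q/\pi^*\Pic(B)_\Q$ is finite dimensional, the above algebras are finitely generated, and there are only finitely many birational models $X_D$. Since $g^*$ is bijective on $\Pic(B)_\Q$ and $f_*f^*=\deg f$, the map $f^*$ is injective on $V$, hence bijective. It preserves bigness over $B$ in both directions.

Taking characteristic polynomials, we see that the algebra of $f^*D$ is integral over that of $D$. So $X_{f^*D}$ is the normalization of $X_D$ in the field extension defined by $f$. Therefore $X_D\mapsto X_{f^*D}$ is a well-defined surjective self-map of a finite set. A power of it is the identity.
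\end{proof}

\section{Fano fibration case}\label{fano fib}

In this section $\pi\colon X\to A$ is an algebraic fibre space from a klt projective variety to an abelian variety, $-K_X$ is $\pi$-ample, and $f$ and $g$ are int-amplified endomorphisms with $\pi\circ f=g\circ\pi$. Note that $g$ is \'etale. We prove:

\begin{thm}\label{fano case}
For general $s$, the variety $X_s$ is globally $F$-split if and only if $A_s$ is ordinary.
\end{thm}

General reductions of a klt Fano variety are globally $F$-split by \cite[Theorem 1.2]{ss}. So we assume $0<\dim A<\dim X$.

\subsection{Local triviality}
Let $\varphi\colon Y\to Y'$ be a finite surjective morphism of normal varieties, or of normal analytic germs. For a vector field $\xi$ on $Y$, possibly with poles, we define a vector field on $Y'$ by
$$\Av_\varphi(\xi)(u)=\frac1{\deg\varphi}\Tr_\varphi\bigl(\xi(\varphi^*u)\bigr).$$
It is regular if the poles of $\xi$ are bounded by the ramification divisor $R_\varphi$, because $\Tr_\varphi$ maps $\varphi_*\cO_Y(R_\varphi)$ to $\cO_{Y'}$. If $\xi$ is a vector field on $X$ lifting a constant vector field $v$ on $A$, then $\Av_f(\xi)$ lifts $dg(v)$.

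\begin{prop}\label{loc triv}
The map $\cA:=\pi_*\cT_X\to\cT_A$ is surjective. All fibres of $\pi$ are isomorphic to one klt Fano variety $F$, and $X$ is the fibre bundle associated with an $\Aut(F)$-torsor over $A$ whose Atiyah bundle is $\cA$.
\end{prop}

\begin{proof}
We first show that the cokernel $\cQ$ of $\cT_X\to\pi^*\cT_A$ is zero. If $\cQ_x=0$, then averaging under the map of germs $(X,x)\to(X,f(x))$ gives $\cQ_{f(x)}=0$. Thus $f^{-1}(\Supp\cQ)\subset\Supp\cQ$. Suppose that $Z$ is a component of $\Supp\cQ$, with generic point $\eta$. By generic smoothness $Z\neq X$. After iterating $f$ we may assume that $Z$ is totally invariant.

We claim that $Z\subset\Supp R_f$. Otherwise $f^k$ is quasi-\'etale at a general point of $Z$, with local degree $(\deg f/\deg (f|_Z))^k$. By Lemma \ref{basic} these degrees are unbounded. But the fundamental group of the smooth locus of a klt germ is finite \cite{braun}, and by Whitney stratification only finitely many such groups occur on $X$. This proves the claim.

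The divisors $f^{j*}R_f$ are $\Q$-Cartier of bounded index, and $\Cl(X)/\Pic(X)$ is finitely generated \cite[Lemma 1.1]{kawamata}. Hence infinitely many of the divisors $R_{f^k}=\sum_{j<k}f^{j*}R_f$ have the same class in this group. Their successive differences are effective Cartier divisors through $\eta$. Since $\cQ_\eta$ has finite length, for some $k$ there is $h\in\cO_{X,\eta}$ with $h\cQ_\eta=0$ and $\operatorname{div}(h)\leq R_{f^k}$ near $\eta$. For a constant vector field $v$, let $\xi\in\cT_{X,\eta}$ lift $hv$. As $\eta$ is its own unique preimage, $\Av_{f^k}(\xi/h)$ is regular at $\eta$, and it lifts $dg^k(v)$. So $\cQ_\eta=0$, a contradiction.

Integrating the lifts, we see that $\pi$ is analytically a product near each point of $X$. In particular the fibres are klt Fano varieties, and $\cT_{X/A}$ is flat over $A$ and restricts to their tangent sheaves. Let $a\in A$ be a periodic point \cite[Theorem 5.1]{fakh}. The fibre $X_a$ has an int-amplified endomorphism, so $R^1\pi_*\cT_{X/A}$ vanishes near $a$ by Theorem \ref{bott}. Thus $\cA\to\cT_A$ is surjective near $a$.

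Let $X^{(k)}\to A$ be the base change of $\pi$ by $g^k$. Then $f^k$ defines a finite $A$-morphism $\varphi_k\colon X\to X^{(k)}$, and averaging gives an $\cO_A$-linear map
\begin{equation}\label{av}
\Av_{\varphi_k}\colon\cA\longrightarrow g^{k*}\cA
\end{equation}
lying over the isomorphism $dg^k\colon\cT_A\to g^{k*}\cT_A$. So the proper closed set where $\cA\to\cT_A$ is not surjective contains its preimage under $g$, and hence it is empty. Now the flows of local sections of $\cA$ identify nearby fibres, and $\operatorname{Isom}_A(F\times A,X)$ is the required torsor.
\end{proof}

\subsection{Harder--Narasimhan filtrations}
For an ample class $\theta$ on $A$ we write $\mu_\theta$ for the slope. For a vector bundle $E$, we write $E^{\geq t}$ for the part of its Harder--Narasimhan filtration with slopes at least $t$, and $\gr^tE=E^{\geq t}/E^{>t}$. The numbers $t$ with $\gr^tE\neq0$ are the \emph{slopes of $E$}. These filtrations are preserved by $\cO_A$-linear maps, and are compatible with tensor products and finite \'etale pull-back \cite[Chapter 3]{hl}. After a finite \'etale base change we use the pull-back of the polarization and divide by the degree, so that slopes do not change.

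Put $\mu_k=\mu_{g^{k*}\theta}/\deg g^k$. Then the $\mu_k$-slopes of $g^{k*}E$ are the $\mu_\theta$-slopes of $E$. On the other hand:

\begin{lem}\label{small slopes}
The $\mu_k$-slopes of a fixed vector bundle $E$ tend to $0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Take $m$ such that $E(m\theta)$ and $E^\vee(m\theta)$ are globally generated. The $\mu_k$-slopes of $E$ are bounded in absolute value by $m\mu_k(\theta)=m\mu_\theta((g^{k*})^{-1}\theta)$. This tends to $0$ by Lemma \ref{basic}.
\end{proof}

For a $G$-torsor $P$ and a representation $V$, let $P(V)$ be the associated bundle. The Atiyah bundle $\At(P)$ is an extension of $\cT_A$ by $\ad(P)$, and it acts on $P(V)$ by first order operators. We use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that a torsion free sheaf $\cB$ with non-negative slopes acts on $E$ by operators $\nabla_\xi$ which are $\cO_A$-linear in $\xi$ and satisfy the Leibniz rule. Then it preserves each $E^{\geq t}$.
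\end{itemize}
Indeed, the induced map $\cB\otimes E^{\geq t}\to E/E^{\geq t}$ is $\cO_A$-linear, hence zero. For example, a bundle with a connection is semistable of slope zero, since $\cT_A$ is trivial and so each $E^{\geq t}$ inherits a connection.

The group $\Aut(F)$ need not be reductive, so the next statement is not formal.

\begin{prop}\label{reduction}
Let $\theta$ be any ample class. After a finite \'etale base change, the torsor of Proposition \ref{loc triv} reduces to a torsor $P$ under a connected group $G\subset\Aut(F)$ with a rational cocharacter $\lambda$, such that the following holds. For every representation $V$ of $G$, the sum $V^{\geq t}$ of the $\lambda$-weight spaces of weight at least $t$ is $G$-stable, and
$$P(V)^{\geq t}=P(V^{\geq t}).$$
\end{prop}

\begin{proof}
Put $\cB=\cA^{\geq0}$. By Lemma \ref{small slopes}, for $k\gg0$ the $\mu_k$-slopes of $\cA$ exceed all negative $\mu_k$-slopes of $g^{k*}\cA$. So \eqref{av} has image in $g^{k*}\cB$. It follows that $\cB\to\cT_A$ is surjective. Let $\mathfrak n$ be its kernel.

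The Lie bracket induces an $\cO_A$-linear map $\bigwedge^2\cB\to\cA/\cB$, which vanishes by comparing slopes. Hence $[\cB,\mathfrak n]\subset\mathfrak n$. Local splittings $\cT_A\to\cB$ are connections preserving $\mathfrak n$. Therefore $\mathfrak n$ is a subbundle of the adjoint bundle, and its fibres are conjugate to one Lie subalgebra $\mathfrak n_0\subset\operatorname{Lie}\Aut(F)$. We obtain a reduction $P$ to the normalizer $G$ of $\mathfrak n_0$, with $\cB\subset\At(P)$. The sheaf $\cB$ acts on
$$\ad(P)/\mathfrak n\simeq\At(P)/\cB,$$
and $\mathfrak n$ acts trivially. So this bundle has a connection. We conclude that \emph{all slopes of $\At(P)$ are non-negative}. After a finite \'etale base change we may assume that $G$ is connected.

Subsheaves of $P(V)$ preserved by $\At(P)$ come from subrepresentations. Thus, by $(*)$, the bundle $P(V)$ is semistable when $V$ is irreducible. Take a Levi decomposition $G=L\ltimes U$. The homomorphism $\chi\mapsto\mu_\theta(P(\chi))$ on the characters of $L$ is the pairing with a rational central cocharacter $\lambda$ of $L$. Looking at $\det V$, we see that for $V$ irreducible the slope of $P(V)$ is the weight of $\lambda$ on $V$.

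Let $W$ be an irreducible $L$-quotient of $U/[U,U]$. The Atiyah bundle of the induced $(L\ltimes W)$-torsor is a quotient of $\At(P)$, and it has the same degree as $P(W)$. So the weight of $\lambda$ on $W$ is non-negative. Hence all weights of $\lambda$ on $\operatorname{Lie}U$ are non-negative, and $V^{\geq t}$ is $G$-stable for every $V$. Finally $P(V^{\geq t}/V^{>t})$ is an iterated extension of semistable bundles of slope $t$. This identifies the filtration.
\end{proof}

In this situation $G=G_0\ltimes U_+$, where $G_0$ is the centralizer of $\lambda$ and $U_+$ is the unipotent subgroup on which $\lambda$ has positive weights. For the $G_0$-torsor $P_0=P/U_+$ we have
\begin{equation}\label{graded}
\gr P(V)=P_0(V),
\end{equation}
functorially in $V$ and compatibly with tensor products.

\subsection{Splitting the filtration}
Choose $m_0>0$ such that $H=-m_0K_{X/A}$ is Cartier, $H_F=-m_0K_F$ is very ample, and the section ring of $H_F$ is generated in degree one. Put $N=h^0(F,H_F)-1$ and $E_m=\pi_*\cO_X(mH)$. Thus $E_m$ is the bundle associated with $H^0(F,mH_F)$.

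\begin{prop}\label{splitting}
For a suitable polarization and after a finite \'etale base change, the torsor $P_0$ reduces to a torus $T\subset G_0$, and the Harder--Narasimhan filtration of $E_1$ splits.
\end{prop}

\begin{proof}
Fix an ample class $\theta$. By Proposition \ref{reduction} there is $\delta>0$ such that the $\mu_\theta$-slopes of all the $E_m$ lie in $\delta\Z$. By Lemmas \ref{basic} and \ref{small slopes} we can choose $k$ such that
\begin{enumerate}[(a)]
\item any two $\mu_k$-slopes of $E_1$ differ by less than $\delta$, and
\item $f^{k*}H-NH$ is $\pi$-ample.
\end{enumerate}
From now on all slopes are $\mu_k$-slopes. Write $X'=X^{(k)}$, $\varphi=\varphi_k$ and $E'_m=g^{k*}E_m$. Then
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item the slopes of all the $E'_m$ lie in $\delta\Z$.
\end{enumerate}
Let $(P,G,\lambda)$ be given by Proposition \ref{reduction} for $X$ and the polarization $g^{k*}\theta$. Let $(P',G',\lambda')$ be the corresponding data for $X'$, pulled back from those for $X$ and $\theta$. We scale $\lambda$ and $\lambda'$ so that their weights are $\mu_k$-slopes. Only the $A$-morphism $\varphi$ is used below, so we may make finite \'etale base changes freely.

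\begin{step}
The graded morphism is finite.
\end{step}
Put $M=cf^{k*}H$ with $c$ large and divisible. Since $\Pic(F)$ is discrete and $G$ is connected, $M$ restricts to one line bundle $M_F$ on the fibres. We may assume that $M_F$ is $G$-linearized and that $H^0(F,M_F-H_F)\neq0$. By the seesaw principle there is a line bundle $J$ on $A$ with
$$\pi_*\cO_X(iH+jM)=P\bigl(H^0(F,iH_F+jM_F)\bigr)\otimes J^{j}.$$
By \eqref{graded}, the fibres of $\bigoplus_{i,j}\gr\pi_*\cO_X(iH+jM)$ are multi-section rings of $F$. In particular they are domains. Consider the algebras
$$\mathcal S'=\bigoplus_{j\geq0}\gr E'_{cj},\qquad \mathcal S=\bigoplus_{j\geq0}\gr\pi_*\cO_X(jM).$$
The maps $\varphi^*$ and $\tau=(\deg\varphi)^{-1}\Tr_\varphi$ are $\cO_A$-linear. So they induce a homomorphism of algebras $\varphi_0^*\colon\mathcal S'\to\mathcal S$ and an $\mathcal S'$-linear retraction $\tau_0\colon\mathcal S\to\mathcal S'$.

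At any point of $A$, the fibres $S'\subset S$ are the section rings of $cH_F$ and $M_F$. Both are normal of dimension $d=\dim F+1$. Let $\mathfrak m'$ be the irrelevant ideal of $S'$. As $S'$ is a direct summand of $S$, we have $H^d_{\mathfrak m'}(S)\neq0$. By the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{hart}, the ideal $\mathfrak m'S$ is primary to the irrelevant ideal of $S$. Hence $\varphi_0^*$ defines on each fibre a finite morphism $\psi\colon F\to F$ with $\psi^*(cH_F)=M_F$. By (b), the divisor $\psi^*H_F-NH_F$ is ample.

\begin{step}
Reduction to a torus.
\end{step}
The torsors $P_0$, $P_0'$ and the line bundle $J$ form a torsor $Q$ under $\Gamma=G_0\times G_0'\times\mathbb G_m$. Let $\nu=(\lambda,\lambda',\mu_k(J))$, a central rational cocharacter of $\Gamma$. If $\nu$ acts on a representation $V$ with weight $t$, then $Q(V)$ is semistable of slope $t$. The degree one part of $\varphi_0^*$ is a section of $Q(W)$, where $W$ is the weight zero part of
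$$\operatorname{Hom}\bigl(H^0(F,cH_F),H^0(F,M_F)\bigr)$$
and $\mathbb G_m$ acts by scalars. We regard it as an equivariant morphism $\sigma\colon Q\to W$. Let $Y$ be the closure of the image.

Let $Y'\subsetneq Y$ be closed and $\Gamma$-stable. Choose a finite dimensional subrepresentation $V\subset\C[W]$ which vanishes on $Y'$ but not on $Y$. Evaluation along $\sigma$ is a non-zero map $Q(V)\to\cO_A$. Its source is semistable of slope zero, so it is surjective in codimension one. Thus $\sigma^{-1}(Y')$ lies over a subset of codimension at least two in $A$.

Consequently a non-zero $\Gamma$-invariant rational function on $Y$ induces a rational function on $A$ with trivial divisor, and so it is constant. By Rosenlicht's theorem $Y$ contains an open orbit $\Gamma/\Gamma_0$. Taking for $Y'$ its complement, we see that $Q$ reduces to $\Gamma_0$ outside codimension two.

The group $\Gamma_0$ acts on two copies of $F$, and one of the morphisms $\psi$ of Step 1 is equivariant. Suppose that $\Gamma_0$ contains $\mathbb G_a$. Since $\psi$ is surjective, $\mathbb G_a$ acts non-trivially on the source. Let $C$ be the closure of a non-trivial orbit. As $\psi$ is finite and $\mathbb G_a$ has no non-trivial finite subgroup, $C$ maps birationally onto the closure of an orbit. An orbit of a linear $\mathbb G_a$-action on $\mathbb P^N$ has degree at most $N$. So
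$$N\geq H_F\cdot\psi(C)=\psi^*H_F\cdot C>N,$$
which is absurd. Hence the identity component of $\Gamma_0$ is a torus. Then $\Gamma/\Gamma_0$ is affine, and the reduction extends to all of $A$. After a finite \'etale base change, $Q$ reduces to a torus. In particular so does $P_0$, and all the bundles $\gr^t\pi_*\cO_X(iH+jM)$ and $\gr^tE'_m$ are direct sums of line bundles of slope $t$.

A non-zero map between line bundles of equal slope is an isomorphism. So a non-zero map from a line bundle of slope $t$ to such a direct sum is a split injection, and the complement is again such a direct sum.

\begin{step}
The filtration of $E_1$ splits.
\end{step}
Let $x$ be a line bundle of slope $t$ with a map $x\to E_1$ whose composite with $E_1^{\geq t}\to\gr^tE_1$ is non-zero. We claim that $x\to E_1$ has a retraction.

Choose a line bundle summand $z$ of the maximal destabilizing subbundle of $\pi_*\cO_X(M-H)$. Multiplication maps $w=x\otimes z$ to $\pi_*\cO_X(M)$. The induced map $w\to\mathcal S$ is non-zero, because the graded multi-section ring is a domain. By Step 1, a local generator of $w$ satisfies an algebraic equation over $\mathcal S'$ with non-zero constant term. Applying $\tau_0$ to this equation, we find $j\geq1$ such that
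$$\tau_0\colon w^{j}\longrightarrow\gr^{u}E'_{cj},\qquad u=j\mu_k(w),$$
is non-zero. This map is a split injection, and $u\in\delta\Z$ by (c).

Now consider the map
$$E_1\otimes x^{j-1}\otimes z^{j}\longrightarrow\pi_*\cO_X(jM)\overset{\tau}{\longrightarrow}E'_{cj}.$$
By (a), all slopes of its source are greater than $u-\delta$. By (c), its image therefore lies in $(E'_{cj})^{\geq u}$. Project to $\gr^uE'_{cj}$, then to its direct summand $w^j$, and cancel $x^{j-1}\otimes z^j$. The result is a retraction $E_1\to x$, as claimed.

We apply the claim to a line bundle summand $x$ of the maximal destabilizing subbundle of $E_1$, and write $E_1=x\oplus E$. The graded pieces of $E$ are direct summands of those of $E_1$. So the claim applies again to a line bundle summand of the maximal destabilizing subbundle of $E$, and splits it off from $E$. Continuing in this way splits the filtration.
\end{proof}

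\subsection{Splitting Frobenius}

\begin{proof}[Proof of Theorem \ref{fano case}]
If $X_s$ is globally $F$-split, then $A_s$ is ordinary by Lemma \ref{permanence}. For the converse, the same lemma allows us to make the base change of Proposition \ref{splitting}. Since $\lambda$ is central in $G_0$, we may enlarge $T$ so that $\lambda$ is a rational cocharacter of $T$. The torsor $P$ reduces to $T\ltimes U_+$.

Let $x_0,\dots,x_N$ be a basis of $H^0(F,H_F)$ consisting of $T$-eigenvectors, with characters $\chi_i$ and $\lambda$-weights $t_i$. Let $L_i\subset\gr^{t_i}E_1$ be the line bundle associated with $\C x_i$. By Proposition \ref{splitting} it lifts to $E_1^{\geq t_i}$. Choose a dense open set $A^\circ\subset A$ over which the $(T\ltimes U_+)$-torsor is trivial. Then $\pi^{-1}(A^\circ)\simeq F\times A^\circ$, and the generator of $L_i$ on $A^\circ$ lifts to
$$\tilde x_i=x_i+\sum_{t_j>t_i}c_{ij}x_j,\qquad c_{ij}\in\cO(A^\circ).$$
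If a monomial $x^{\mathbf n}=\prod x_i^{n_i}$ of degree $m$ is $T$-invariant, then $\bigotimes L_i^{n_i}$ is canonically trivial. So $\tilde x^{\mathbf n}=\prod\tilde x_i^{n_i}$ extends to a global section of $mH$.

We spread out $X$, $A$, $F$, the $T$-action, the $T$-torsor, the maps $L_i\to E_1$ and the trivialization. These are finitely many data. For general $s$ the previous paragraph remains true for all $m$, the variety $F_s$ is globally $F$-split, the section ring of $H_{F_s}$ is generated by the $x_i$, and $p\nmid m_0$. Choose $q=p^e$ with $q-1=mm_0$.

There is a monomial $x^{\mathbf n}$ of degree $m$ with $\tr_{F_s}(x^{\mathbf n})\neq0$. The map $\tr_{F_s}$ is invariant under automorphisms of $F_s$, so it kills every $T$-eigenvector with non-trivial character. Thus $x^{\mathbf n}$ is $T$-invariant. Let $\omega$ be a generator of $H^0(A_s,K_{A_s})$. Then $\tilde x^{\mathbf n}\otimes\omega^{1-q}$ is a global section of $(1-q)K_{X_s}$. On $F_s\times A^\circ_s$, the difference $\tilde x^{\mathbf n}-x^{\mathbf n}$ is a combination, with coefficients in $\cO(A_s^\circ)$, of monomials of positive $\lambda$-weight. These are killed by $\tr_{F_s}$. Therefore
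$$\tr_{X_s}(\tilde x^{\mathbf n}\otimes\omega^{1-q})=\tr_{F_s}(x^{\mathbf n})\cdot\tr_{A_s}(\omega^{1-q}).$$
If $A_s$ is ordinary, the last factor is non-zero, since $\omega^{1-q}$ spans $H^0(A_s,(1-q)K_{A_s})$. Hence $X_s$ is globally $F$-split.
\end{proof}

\begin{rem}\label{example}
The endomorphism cannot be replaced by its two known consequences, namely being of Calabi--Yau type and of Fano type over $A$. Let $C\subset\mathbb P^2$ be a smooth cubic and $A$ an elliptic curve. The blow-up $Y$ of $\mathbb P^2\times A$ along $C\times\{0\}$ has both properties. The only member of $|(1-p)K_{Y_s}|$ is $p-1$ times the strict transform of $C_s\times A_s$. So $Y_s$ is globally $F$-split only when $C_s$ is ordinary as well.
\end{rem}

\section{Klt type case}\label{klt sec}

Let $X$ be a projective variety of klt type with an int-amplified endomorphism $f$. By Lemma \ref{models} with $B=X$, an iterate of $f$ lifts to a small $\Q$-factorialization $Y\to X$, and $Y$ is klt. Let $\widetilde X\to Y$ and $\widetilde X\to A$ be given by Theorem \ref{yoshikawa}. Let
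$$\widetilde X\dashrightarrow X^{\mathrm{ac}}\longrightarrow A$$
be the ample model of $-K_{\widetilde X}$ over $A$. It is $\Q$-Gorenstein and of Fano type over $A$, hence klt. By Lemmas \ref{basic} and \ref{models}, the fibration $X^{\mathrm{ac}}\to A$ satisfies the assumptions of Section \ref{fano fib}.

\begin{lem}\label{AX}
For every quasi-\'etale cover $\widehat X\to\widetilde X$, the Albanese morphism $\widehat X\to\widehat A$ is surjective and $\widehat A$ is isogenous to $A$. In particular $A(X)$ exists and is isogenous to $A$.
\end{lem}

\begin{proof}
The map $\widetilde X\dashrightarrow X^{\mathrm{ac}}$ extracts no divisor. So the normalization $\widehat X^{\mathrm{ac}}$ of $X^{\mathrm{ac}}$ in $\C(\widehat X)$ is quasi-\'etale over $X^{\mathrm{ac}}$. Let $\widehat X^{\mathrm{ac}}\to\widehat A\to A$ be the Stein factorization. By Proposition \ref{loc triv}, a prime divisor on $A$ has reduced pull-back to $X^{\mathrm{ac}}$, and hence to $\widehat X^{\mathrm{ac}}$. So $\widehat A\to A$ is \'etale by purity of the branch locus, and $\widehat A$ is an abelian variety. A general fibre over $\widehat A$ is a klt Fano variety, and is therefore rationally connected. Since the Albanese variety is a birational invariant of varieties with rational singularities, $\widehat A$ is the Albanese variety of $\widehat X$.

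Quasi-\'etale covers of $X$ correspond to those of $Y$, and each of them is dominated by some $\widehat X$. This gives the last assertion.
\end{proof}

\begin{thm}\label{klt case}
Let $X$ be a projective variety of klt type admitting an int-amplified endomorphism. For general $s$, the variety $X_s$ is globally $F$-split if and only if $A(X)_s$ is ordinary.
\end{thm}

\begin{proof}
For general $s$, the morphism $Y_s\to X_s$ is small and $\widetilde X_s\to Y_s$ is quasi-\'etale of degree prime to $p$. By Lemma \ref{permanence}, $X_s$ is globally $F$-split if and only if $\widetilde X_s$ is.

On a common resolution, the pull-back of $-K_{\widetilde X}$ exceeds that of $-K_{X^{\mathrm{ac}}}$ by an effective divisor exceptional over $X^{\mathrm{ac}}$. This persists for general $s$. So $(1-p)K_{\widetilde X_s}$ and $(1-p)K_{X^{\mathrm{ac}}_s}$ have the same sections, and the two maps $\tr$ agree because they agree on a dense open set. Thus $\widetilde X_s$ is globally $F$-split if and only if $X_s^{\mathrm{ac}}$ is. We conclude by Theorem \ref{fano case} and Lemma \ref{AX}.
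\end{proof}

\begin{lem}\label{specialize}
Let $\mathcal X$ be an abelian scheme over $\Lambda$. If each specialization of $\mathcal X$ to a number field has infinitely many ordinary primes, then $\mathcal X_s$ is ordinary for a dense set of $s$.
\end{lem}

\begin{proof}
For $0\neq h\in\Lambda$ there is a homomorphism $\Lambda[1/h]\to\cO_K[1/l]$, for some number field $K$ and integer $l>0$. An ordinary prime of $K$ not dividing $l$ maps to a closed point of $\Spec\Lambda[1/h]$ with ordinary fibre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{serre}]
Multiplication by $2$ on an abelian variety is polarized, so (i) implies (ii) by Lemma \ref{permanence}. Since $\dim A(X)\leq\dim X$, the converse follows from Theorem \ref{klt case} and Lemma \ref{specialize}.
\end{proof}

\section{Rationally connected varieties}\label{rc sec}

We now prove the unconditional statement.

\begin{thm}\label{rc case}
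Let $X$ be a projective variety of klt type admitting an int-amplified endomorphism. If the base of its maximal rationally connected fibration has dimension at most two, then $X$ is of dense globally $F$-split type.
\end{thm}

The word ``dense'' is needed even for rational varieties. For an elliptic curve $E$, the quotient of $E\times\mathbb P^1$ by $(x,t)\mapsto(-x,-t)$ is a rational klt surface, and $(x,t)\mapsto(3x,t^9)$ induces a polarized endomorphism of it. Here $A(X)=E$, so the supersingular reductions are not globally $F$-split.

The following lemma restricts $A(X)$. Its proof follows the method of \cite{kl}, where much more precise lists are obtained. We call an abelian variety \emph{special} if it is isogenous to a product of elliptic curves and of abelian varieties with complex multiplication.

\begin{lem}\label{ages}
Let a finite group $\Sigma$ act on an abelian variety $B$, not necessarily fixing the origin. Then $B$ is isogenous to $B_1\times B_2$, where $B_1$ is special and $B/\Sigma$ dominates a non-uniruled variety of dimension $\dim B_2$.
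\end{lem}

\begin{proof}
We use induction on $\dim B$, and we may assume that the action is faithful. If $B/\Sigma$ is not uniruled, take $B_1=0$. Otherwise some $\gamma\neq1$ in $\Sigma$ has a fixed point at which its eigenvalues $e^{2\pi\sqrt{-1}r_i}$, $0\leq r_i<1$, satisfy $\sum r_i<1$. Indeed, if there were no such element, $B\to B/\Sigma$ would be quasi-\'etale and $B/\Sigma$ would be canonical by the Reid--Tai criterion. Its Kodaira dimension would then be zero.

Take this fixed point as the origin. The abelian subvariety $C=(\gamma-1)B\neq0$ is isogenous to $\prod_{n\geq2}C_n$, where $\gamma$ acts on $C_n$ with primitive $n$-th roots of unity as eigenvalues. No two of the $r_i$ have sum $1$. Hence $\dim C_2\leq1$, and for $n\geq3$ each eigenspace of $\gamma$ on $H^1(C_n,\C)$ lies either in $H^{1,0}$ or in $H^{0,1}$. In the latter case every $\Q(\zeta_n)$-line in $H^1(C_n,\Q)$ is a Hodge substructure, so $C_n$ is isogenous to a product of abelian varieties with complex multiplication. Thus $C$ is special.

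The sum $B'$ of the images of $C$ under the linear parts of the elements of $\Sigma$ is also special, and $\Sigma$ acts on $B/B'$. Since $B$ is isogenous to $B'\times B/B'$, we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rc case}]
With the notation of Section \ref{klt sec}, let $\widehat X\to Y$ be the Galois closure of $\widetilde X\to Y$, with group $\Sigma$. It is quasi-\'etale. The group $\Sigma$ acts on the Albanese variety $\widehat A$, and $Y$ dominates $\widehat A/\Sigma$ by Lemma \ref{AX}. A dominant rational map to a non-uniruled variety factors through the maximal rationally connected fibration. So by Lemma \ref{ages}, $A(X)$ is isogenous to a product of factors, each of which has dimension at most two or has complex multiplication. For a suitable model, the same is true of every specialization to a number field $K$.

After a finite extension of $K$, each factor is ordinary at a set of primes of density one. In dimension at most two this is \cite[Corollary 2.9]{ogus}. A factor with complex multiplication is ordinary at the good primes whose residue characteristic splits completely in its CM field, and these have density one once $K$ contains the Galois closure of that field. So the product has infinitely many ordinary primes. The theorem now follows from Lemma \ref{specialize} and Theorem \ref{klt case}.
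\end{proof}

\begin{rem}\label{images}
By Stein factorization and Lemma \ref{permanence}, global $F$-splitting of a general reduction passes to every normal image of $X$. So the sufficiency in Theorem \ref{klt case}, and Theorem \ref{rc case}, also apply to such images, which need not be of klt type. Projective cones over abelian varieties are examples.
\end{rem}

\end{document}
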